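# An elementary proof of the classification and permanence theorem for discrete-time competitive systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gyllenberg, Jiang, Niu and Yan sorted the three-dimensional competitive maps with linearly determined fixed points into 33 stable classes, described their dynamics, and determined which are permanent. We give a proof that uses no carrying simplex, index formula or planar fixed point theory. The classes are read off from the signs of three expressions in three free variables. Convergence in classes 1–25 follows from a Liapunov function assembled from ratios of coordinates. One further assertion of that work, global stability in class 33, is false in the stated generality, and we give a counterexample.

## 1. Introduction

Competitive systems are usually studied on their carrying simplex, an invariant hypersurface that attracts all nonzero orbits. Hirsch [5] constructed it for differential equations, and M. L. Zeeman [18] used it to sort the three-species competitive Lotka–Volterra systems into 33 classes. Jiang and Niu [9, 10] obtained the same list for the Atkinson–Allen and Leslie–Gower maps.

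Gyllenberg, Jiang, Niu and Yan [4] extended the classification to all maps

$$T_i(x)=x_iF_i(x),\qquad F_i(x)=f_i(r_is_i(x),r_i),\qquad s_i(x)=\sum_j\mu_{ij}x_j, \tag{1.1}$$

where $r_i,\mu_{ij}>0$ and the $f_i(z,r)$ are positive $C^1$ functions with

$$f_i(r,r)=1,\qquad \partial_zf_i<0,\qquad \partial_z(zf_i)>0. \tag{1.2}$$

Their main result concerns three species and has three parts.

- Whatever the $f_i$, there are exactly 33 stable classes, given by explicit inequalities (Theorem 4.4 below).
- In classes 1–25 every orbit converges. Class 27 has a heteroclinic cycle, and in class 32 the positive fixed point repels (Theorem 4.7 and Proposition 4.5).
- Classes 29, 31 and 33 are permanent. In class 27 the sign of one number decides permanence. The other classes are impermanent (Theorem 4.8).

The existing proof needs the carrying simplex, the index formula of [9] and the case analysis of [10]. For convergence it needs the results of Ruiz-Herrera [15] and Niu and Ruiz-Herrera [14], which rest on the theory of planar homeomorphisms.

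We replace these tools by two observations. First, the boundary data depend only on six signs and three freely variable ratios. Second, each step $x\mapsto Tx$ can be traced by a polygonal path on which no species overshoots its nullcline. Apart from Perron–Frobenius theory and the local theory of hyperbolic fixed points, we quote only one general fact about limit sets, Lemma 2.2.

It is also asserted in [4] that the positive fixed point is globally stable in class 33. We do not prove this, because Theorem 5.1 disproves it.

Several ideas come from earlier work. Section 3 is the average Liapunov function argument of Hutson and Moran [8] and Hofbauer, Hutson and Jansen [7], in condensed form. The quantities $\gamma_{ij}$ and $D_k$ correspond to E. C. Zeeman's zero-diagonal normal form for replicator equations [17]. The weights for class 27 are those of the usual heteroclinic criterion [11], and the two-species argument is classical (see [2]). Our paths resemble the improvement paths of potential games [13], and piecewise Liapunov functions are familiar from best-response dynamics [3].

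Section 2 contains preliminaries and Section 3 the permanence criterion. Section 4 proves the main result. Section 5 gives the counterexample, and Section 6 is a short discussion. The classes are listed in the Appendix.

## 2. Notation and preliminaries

Neighborhoods are taken relative to $\mathbb R^n_+$. We write $x\gg0$ if all $x_i>0$, and $\mathbf e_i$ for the unit vectors. A *Kolmogorov map* has the form $T_i(x)=x_iF_i(x)$ with $F_i>0$ continuous. It is *permanent* if some compact positively invariant subset of the open orthant is entered by every orbit with $x\gg0$. Otherwise it is *impermanent*.

**Lemma 2.1** (cf. [7]). *Let $Y\subset\mathbb R^n_+$ be open and positively invariant, and let $C\subset Y$ be compact. If every orbit in $Y$ meets the interior of $C$, then $C$ lies in a compact positively invariant subset of $Y$.*

*Proof.* Each point of $C$ is in the interior of $C$ at some time $\ge1$. By compactness these times can be bounded by some $m$. Take $C\cup TC\cup\dots\cup T^mC$. ∎

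A *cycle* is a finite sequence of fixed points, each joined to the next, and the last to the first, by a nonconstant complete orbit.

**Lemma 2.2** (Hirsch, Smith and Zhao [6, Lemma 2.1 and Theorem 3.2]). *Let $\omega$ be the limit set of a precompact orbit of a continuous map. Suppose that every orbit in $\omega$ converges to a fixed point, that each fixed point in $\omega$ is an isolated invariant set, and that $\omega$ contains no cycle. Then $\omega$ is a single fixed point.*

## 3. Permanence criteria

**Theorem 3.1.** *Let $T$ be a Kolmogorov map with $n\ge2$, and let $X$ be $\mathbb R^n_+$ or $\mathbb R^n_+\setminus\{0\}$. Let $J\subset X$ be a compact positively invariant set to which every orbit in $X$ tends. Put $\partial J=J\cap\partial\mathbb R^n_+$ and $g=\sum\nu_i\ln F_i$, where $\nu\gg0$.*

*If $g>0$ on $\omega(z)$ for all $z\in\partial J$, then $T$ is permanent. If $g<0$ on these sets, then all orbits starting near $\partial J$ tend to the boundary, and $T$ is impermanent.*

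*Proof.* Let $\varepsilon=\pm1$ be the sign in the hypothesis. Put $V(x)=\prod x_i^{\nu_i}$ and $G_m=\varepsilon\sum_{l<m}g\circ T^l$, so that
$$V(T^mx)=V(x)e^{\varepsilon G_m(x)}.$$
By Lemma 2.1, $J$ has a compact positively invariant neighborhood $K$.

The open set $O=\bigcup_{m\ge1}\{G_m>1\}$ contains $\partial J$, since $G_m\to\infty$ at each point of $\partial J$. The orbit of any $z\in K\cap\partial\mathbb R^n_+$ tends to $\partial J$, so it eventually stays in $O$. Adding successive blocks gives $\sup_mG_m(z)=\infty$, and hence $z\in O$. By compactness there are $\delta>0$ and $m_0$ such that every $x\in K$ with $V(x)\le\delta$ has $G_m(x)>1$ for some $m\le m_0$.

If $\varepsilon=1$, no positive orbit can remain in $K\cap\{V\le\delta\}$. So every positive orbit meets $K\cap\{V\ge\delta\}$. Apply Lemma 2.1 to a compact neighborhood of this set in the open orthant.

If $\varepsilon=-1$, then $V\to0$ along every orbit starting in $K\cap\{V\le\delta\}$. This set is a neighborhood of $\partial J$, which is nonempty. ∎

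Taking for $J$ a global attractor or a carrying simplex gives the two general criteria of [4].

## 4. Extensions to competitive systems

Let $T$ be given by (1.1). Put $U=(\mu_{ij})$ and $\phi_i(s)=f_i(r_is,r_i)$. By (1.2), $\phi_i(1)=1$, $\phi_i$ decreases and $s\phi_i(s)$ increases. Hence, for $x\ne0$,

$$s_i<1\ \Rightarrow\ 1<F_i<1/s_i,\qquad s_i>1\ \Rightarrow\ 1/s_i<F_i<1. \tag{4.1}$$

The restriction of $T$ to a coordinate subspace is a map of the same kind.

Join $x\neq0$ to $Tx$ by the polygonal *path*
$$\xi_i(t)=x_i\cdot\operatorname{median}\{1-t,\ F_i(x),\ 1+t\},\qquad t\ge0.$$
Each coordinate moves at constant speed until it reaches its new value.

**Lemma 4.1.** *Write $F_i=F_i(x)$. If $F_i>1$, then $s_i(\xi(t))<1$ on the whole interval $0\le t\le F_i-1$ during which $\xi_i$ moves. If $F_i=\max_jF_j\ge1$, then $s_i(\xi(t))\le1$ for all $t$, strictly when $F_i>1$. The symmetric statements hold for decreasing coordinates.*

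*Proof.* In both cases $\xi(t)\le F_ix$, so $s_i(\xi(t))\le F_is_i(x)$. Now use (4.1). For decreasing coordinates, reverse the inequalities. ∎

The following set takes the place of the carrying simplex:
$$\mathcal M=\{x\in\mathbb R^n_+:\ \min_is_i(x)\le1\le\max_is_i(x)\}.$$
It is compact, omits $0$, and contains all other fixed points.

**Corollary 4.2.**

1. *Paths starting in $\mathcal M$ stay in $\mathcal M$. Every nonzero orbit enters $\mathcal M$ or converges to a fixed point in $\mathcal M$.*
2. *A complete orbit in a compact subset of $\mathbb R^n_+\setminus\{0\}$ lies in $\mathcal M$.*
3. *If $n\le2$, every orbit converges. For $n=2$, each of the two sets $Q_{ij}=\{s_i\le1\le s_j\}$ is positively invariant.*

*Proof.* By Lemma 4.1, each of the two inequalities defining $\mathcal M$ is preserved along paths. So an orbit that never enters $\mathcal M$ has all $s_i<1$ forever or all $s_i>1$ forever. It is monotone and bounded, and its limit is a nonzero fixed point.

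Likewise, a complete orbit with a point outside $\mathcal M$ is monotone in the past. Its backward limit would be a nonzero fixed point with all $s_i<1$ or all $s_i>1$, which is impossible.

For $n=1$, $\mathcal M$ is a point. For $n=2$, $\mathcal M=Q_{12}\cup Q_{21}$. On $Q_{ij}$ we have $F_i\ge1\ge F_j$, so Lemma 4.1 gives invariance, and both coordinates are monotone there. ∎

### 4.1. Classification via boundary dynamics

From now on $n=3$, and $i,j,k$ denote distinct indices.

At a nonzero fixed point $z$, the matrix $DT(z)$ is block triangular. Each absent species $j$ contributes the *external* eigenvalue $F_j(z)$. The species present contribute the block $I-A$, where $A$ is the restriction to the support of $z$ of
$$\operatorname{diag}(-\phi_i'(1)z_i)\,U.$$
Since $0<-\phi_i'(1)<1$, the matrix $A$ is positive and $Az\ll z$. So its Perron root $\rho$ is less than $1$, and $DT(z)$ has the eigenvalue $1-\rho\in(0,1)$.

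We call a hyperbolic $z$ a *sink*, *saddle* or *source* according as none, one or both of the other two eigenvalues have modulus greater than $1$. These are the types drawn on the carrying simplex in [4]; for interior points the identification is that of [12].

As in [4], $T$ is *stable* if its nonzero boundary fixed points are hyperbolic. Two maps are *equivalent* if, after a permutation of the species, their boundary fixed points have the same supports and corresponding external eigenvalues lie on the same side of $1$.

Put
$$\gamma_{ij}=\mu_{ii}-\mu_{ji},\qquad D_k=\gamma_{ij}\gamma_{jk}+\gamma_{ji}\gamma_{ik}-\gamma_{ij}\gamma_{ji},\qquad u_k=\gamma_{ji}\mathbf e_i+\gamma_{ij}\mathbf e_j .$$
Direct substitution gives

$$s_i-s_j=\gamma_{ij}x_i-\gamma_{ji}x_j+(\mu_{ik}-\mu_{jk})x_k, \tag{4.2}$$

$$s_i(u_k)=s_j(u_k)=\Delta_k,\qquad s_k(u_k)=\Delta_k-D_k, \tag{4.3}$$

where $\Delta_k=\mu_{ii}\mu_{jj}-\mu_{ij}\mu_{ji}=\mu_{ii}\gamma_{ji}+\mu_{ij}\gamma_{ij}$.

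*Axial fixed points.* At $q_i=\mathbf e_i/\mu_{ii}$, the number $F_j(q_i)-1$ has the sign of $\gamma_{ij}$. Stability therefore requires all $\gamma_{ij}\neq0$, which we now assume.

*Planar fixed points.* By (4.2), the open face $x_k=0$ contains a fixed point exactly when $\gamma_{ij}$ and $\gamma_{ji}$ have a common sign $\sigma_k$. That point is $v_k=u_k/\Delta_k$. The second eigenvalue of $A$ has the sign of $\Delta_k$, which is $\sigma_k$. By (4.3), $F_k(v_k)-1$ has the sign of $\sigma_kD_k$. So $v_k$ is hyperbolic exactly when $D_k\neq0$. It is a saddle if $D_k>0$. If $D_k<0$, it is a sink for $\sigma_k=+$ and a source for $\sigma_k=-$.

*Positive fixed points.* The vector $D=(D_1,D_2,D_3)$ is the cross product of the row differences $U_1-U_2$ and $U_1-U_3$. Hence $UD=(\det U)(1,1,1)^{\mathsf T}$.

Suppose the subspace $s_1=s_2=s_3$ contained a positive vector and had dimension at least two. It would then contain a nonzero boundary point, some multiple of which is a nonhyperbolic fixed point. So a stable map has a positive fixed point $p$ exactly when $D\gg0$ or $D\ll0$. In that case $p=D/\det U$ is unique.

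The class of a stable map is thus given, up to permutation, by the signs of the $\gamma_{ij}$ and of those $D_k$ for which $v_k$ exists. Put
$$\tau_1=\frac{\gamma_{13}}{\gamma_{12}},\qquad \tau_2=\frac{\gamma_{21}}{\gamma_{23}},\qquad \tau_3=\frac{\gamma_{32}}{\gamma_{31}},\qquad E_k=\frac{D_k}{\gamma_{ij}\gamma_{ji}}.$$
Then
$$E_1=\tau_2+\frac1{\tau_3}-1,\qquad E_2=\tau_3+\frac1{\tau_1}-1,\qquad E_3=\tau_1+\frac1{\tau_2}-1.$$
Any six numbers $\gamma_{ij}$ arise from a positive matrix $U$: take the $\mu_{ii}$ large. Each $\gamma_{ij}$ occurs in just one ratio. So, once the signs of the $\gamma_{ij}$ are fixed, the $|\tau_i|$ are free.

**Lemma 4.3.** *Up to a cyclic shift, the signs of $\tau$ restrict those of $E$ as follows.*

- *(a) If $\tau$ has signs $(+,+,+)$, at least two $E_k$ are positive.*
- *(b) If $\tau$ has signs $(+,+,-)$, either $E=0$ or $E$ has entries of both signs.*
- *(c) If $\tau$ has signs $(-,-,+)$, then $E_3<0$ and at least one of $E_1,E_2$ is negative.*
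- *(d) If $\tau$ has signs $(-,-,-)$, all $E_k$ are negative.*

*Every triple of nonzero signs allowed by these rules occurs.*

*Proof.* If $\tau_1,\tau_2>0$ and $E_3\le0$, then $\tau_1<1<\tau_2$. This gives (a). The possibilities are realized by $\tau=(1,1,1)$ and the shifts of $(\frac13,3,1)$.

For (b), put $a=|\tau_3|(\tau_2-1)$ and $b=(1/\tau_1-1)/|\tau_3|$. Then $E_1,E_2,E_3$ are positive multiples of
$$a-1,\qquad b-1,\qquad 1-ab.$$
If all three are $\ge0$, then $a=b=1$. If all three are $\le0$, then $a,b>0$ by the first sentence of the proof, and again $a=b=1$. Since $a$ and $b$ take all positive values, all six mixed triples occur.

In (c), $E_3<0$ is clear. Also $E_1\ge0$ forces $\tau_3<1$, while $E_2\ge0$ forces $\tau_3>1$. The possibilities are realized by $\tau_1=\tau_2=-1$ with $\tau_3=\frac13,1,3$. Part (d) is clear. ∎

**Theorem 4.4.** *For every choice of the $f_i$ there are exactly 33 stable equivalence classes, namely those of Table 1. There is no positive fixed point in classes 1–18. There is exactly one in each other class, with $\det U<0$ in classes 19–25 and $\det U>0$ in classes 26–33.*

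*Proof.* Sort the signs of the $\gamma_{ij}$, up to permutation, by the number of planar fixed points. The result is the sixteen rows of Table 1.

- *None* (rows 1–2). The three pairs are oriented transitively or cyclically. This gives 2 classes.
- *One*, say $v_3$ (rows 3–8). For each sign $\sigma_3$, two, one or none of $\gamma_{13},\gamma_{23}$ are positive. By (a) and (c), $E_3$ takes either sign in the first two cases and is negative in the third. This gives $2(2+2+1)=10$ classes.
- *Two* (rows 9–12). Exactly one labeling makes the remaining pair $\gamma_{13}>0>\gamma_{31}$. For three choices of $(\sigma_1,\sigma_3)$, exactly one $\tau_i$ is negative, and (b) allows all four sign pairs for $(E_1,E_3)$. For the fourth choice, (d) applies. This gives $3\cdot4+1=13$ classes.
- *Three* (rows 13–16). The number of positive $\sigma_k$ is $0,1,2$ or $3$. In each case (a) or (c) leaves two patterns up to symmetry. This gives 8 classes.

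The total is $2+10+13+8=33$. The classes are distinct: different rows are not related by a permutation, and no symmetry of a row exchanges two of its entries.

For the positive fixed point, note that $D_k$ has the sign of $E_k$ if $v_k$ exists, and of $-E_k$ otherwise. We must decide when the $D_k$ have a common nonzero sign.

- In row 1 this is excluded by (b). In row 2, (d) gives $D\gg0$.
- In rows 3–8, both $E_1$ and $E_2$ must have the sign opposite to $E_3$. By (a) and (c), this holds in rows 3 and 6 exactly when $E_3<0$. It holds in rows 4 and 7 exactly when $E_3>0$, and never in rows 5 and 8.
- In rows 9–12, $E_1$ and $E_3$ must agree in sign and $E_2$ must have the other sign. The last condition follows from the first in rows 9–11, by (b). It fails in row 12, by (d).
- In rows 13–16, the signs of the $D_k$ are those listed.

So $D\ll0$ exactly in classes 19–25, and $D\gg0$ exactly in classes 26–33. Finally, $D=(\det U)\,p$ gives the sign of $\det U$. ∎

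### 4.2. Stability and permanence

**Proposition 4.5.** *The point $p$ is a saddle of index $-1$ in classes 19–25, and has index $1$ in classes 26–33. In class 32 it is a hyperbolic source, so it undergoes no Neimark–Sacker bifurcation there.*

*Proof.* The index is $\operatorname{sgn}\det A=\operatorname{sgn}\det U$. Let $\rho,\lambda,\lambda'$ be the eigenvalues of $A$, all of modulus less than $1$. If $\det U<0$, then $\lambda$ and $\lambda'$ are real with opposite signs, so $p$ is a saddle.

In class 32 we have $\lambda\lambda'>0$. All principal $2\times2$ minors of $A$ are negative, so $\rho(\lambda+\lambda')+\lambda\lambda'<0$. Thus $\lambda$ and $\lambda'$ have negative real parts, and $|1-\lambda|,|1-\lambda'|>1$. ∎

**Lemma 4.6.** *For a stable map, $\partial\mathbb R^3_+\setminus\{0\}$ contains a cycle exactly in class 27.*

*Proof.* Apply Corollary 4.2 to the subsystems. A nonconstant orbit joining nonzero boundary fixed points lies in an open face, and in one of that face's two sets $Q_{ij}$.

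Project the boundary radially onto the perimeter of the standard triangle. Orient the side $\{i,j\}$ towards the vertex $i$ wherever $s_i<s_j$. By (4.2), the orientation within a side reverses at $v_k$ and nowhere else. Connecting orbits follow the orientation, so a cycle must run round the whole perimeter in one direction. This is possible only in class 27. In that class, the unstable manifold of each $q_i$ does lead to the next vertex. ∎

**Theorem 4.7.** *In classes 1–25 every orbit converges to a fixed point. The limit lies on the boundary unless the orbit belongs to the stable manifold of the saddle $p$.*

*Proof.* By Corollary 4.2, it suffices to treat an orbit starting at a nonfixed point $x\gg0$ of $\mathcal M$. Join its successive points by paths, obtaining a piecewise linear curve $x(t)$ in $\mathcal M$. By the strict inequalities in Lemma 4.1, this curve never meets a point with $s_1=s_2=s_3$.

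Remove such points from the open orthant, and divide the rest into six *sectors*
$$[ijk]=\{s_i\le s_j\le s_k\}.$$
They form a ring, separated by the six convex *walls*
$$W_{ij}^+=\{s_i=s_j<s_k\},\qquad W_{ij}^-=\{s_i=s_j>s_k\}.$$
We assign to $x(t)$ a current sector, which is changed only when the curve leaves it.

In $\mathcal M$, a smallest $s_i$ is at most $1$ and a largest is at least $1$. Writing dots for right derivatives, Lemma 4.1 gives

$$\dot x_i\ge0\ \text{ if }s_i\text{ is smallest},\qquad \dot x_k\le0\ \text{ if }s_k\text{ is largest}. \tag{4.4}$$

In particular, $x_i/x_k$ is nondecreasing in $[ijk]$.

Call $W_{ij}^\pm$ *symmetric* if $\gamma_{ij}\gamma_{ji}>0$. The other walls can be crossed in one direction only. Indeed, let $\gamma_{ij}>0>\gamma_{ji}$. By (4.2), $(s_i-s_j)/x_k$ increases with both $x_i/x_k$ and $x_j/x_k$. By (4.4), its derivative is $\ge0$ on $W_{ij}^+$ and $\le0$ on $W_{ij}^-$. So either wall can be crossed only from the sector with middle index $j$ to the one with middle index $i$.

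*Step 1. Eventually only symmetric walls are crossed, and not all six walls.*

In classes 1–18, no positive point has $s_1=s_2=s_3$. By convexity, one of $W_{12}^\pm$ is empty. The ring is therefore cut open, and each one-way wall is crossed at most once.

In classes 19–25, put $y_i=x_i/p_i$, and let $\varepsilon$ be the sign of $y_i-y_k$ in the current sector $[ijk]$. Within a sector, $\varepsilon$ cannot decrease.

On $W_{ij}^\pm$, formula (4.2) gives $x=y_kp+\lambda u_k$ for some $\lambda$. Hence
$$y_i-y_k=\lambda\gamma_{ji}/p_i,\qquad y_j-y_k=\lambda\gamma_{ij}/p_j,\qquad s_i-s_k=\lambda D_k.$$
Since $D_k<0$, we have $\lambda>0$ on $W^+_{ij}$ and $\lambda<0$ on $W^-_{ij}$. So on either wall, $\varepsilon=\operatorname{sgn}\gamma_{ji}$ in the sector with middle index $j$, and $\varepsilon=\operatorname{sgn}\gamma_{ij}$ in the other.

Thus crossing a one-way wall raises $\varepsilon$ from $-1$ to $1$, while crossing a symmetric wall preserves it. So $\varepsilon$ is eventually constant. From then on, only symmetric walls with $\sigma_k=\varepsilon$ are crossed. These are not all six walls, because the $\gamma_{ij}$ do not all have one sign in classes 19–25.

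*Step 2. A Liapunov function.*

By Step 1, the curve eventually moves in a nonclosed chain of sectors $\mathcal S_0,\dots,\mathcal S_m$ joined by symmetric walls. On $\mathcal S_a=[ijk]$, put $P_a(x)=(x_k,x_i)\in\mathbb R^2$.

On a wall $W_{ij}^\pm$ of the chain, $\gamma_{ji}x_j=\gamma_{ij}x_i+(\mu_{ik}-\mu_{jk})x_k$. So the two adjacent maps $P_a$ differ there by a linear map of positive determinant. We can therefore choose, one after another, $2\times2$ matrices $L_a$ with $\det L_a>0$ such that $L_{a-1}P_{a-1}=L_aP_a$ on the common wall. In the same way, choose continuous branches
$$\theta_a=\arg(L_aP_a)$$
that agree on these walls.

On $\mathcal S_a=[ijk]$, $\theta_a$ is a bounded function of $\ln(x_i/x_k)$ with continuous positive derivative. Hence the value $\theta(t)$ computed in the current sector is continuous, bounded and nondecreasing.

*Step 3. Every positive point $z$ of the limit set $\omega$ is fixed.*

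Suppose not. Then $\min s_i(z)<1$ or $\max s_i(z)>1$. The two cases are symmetric, so assume the first.

There is $\eta>0$ with the following property. On the part $0\le t\le\eta$ of any path starting near $z$, every coordinate whose $s_i$ is smallest is still growing. By (4.4), the logarithm of the current ratio then grows at rate at least $1/(1+\eta)$. So $\theta$ gains a fixed positive amount at each visit near $z$. This contradicts its boundedness.

*Step 4. Conclusion.*

The set $\omega$ consists of nonzero boundary points and possibly $p$. Its orbits converge by Corollary 4.2, and its fixed points are hyperbolic, hence isolated invariant sets. It contains no cycle, by Lemma 4.6. Lemma 2.2 shows that $\omega$ is a single fixed point. ∎

Put $G_{ij}=\ln F_j(q_i)$ and $\varrho=G_{12}G_{23}G_{31}+G_{21}G_{13}G_{32}$.

**Theorem 4.8.** *A stable map is permanent in classes 29, 31 and 33, and in class 27 when $\varrho>0$. It is impermanent in classes 1–26, 28, 30 and 32, and in class 27 when $\varrho<0$.*

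*Proof.* Every class other than 27, 29, 31 and 33 has a sink on the boundary, listed in Table 1. A sink attracts positive orbits, so these classes are impermanent.

For the remaining four, apply Theorem 3.1 with $J=\mathcal M$. By Corollary 4.2, we need only the sign of $g$ at the points $q_i$ and $v_k$.

In classes 29, 31 and 33, $g(v_k)=\nu_k\ln F_k(v_k)>0$ at every planar fixed point. Moreover, $G_{12},G_{13},G_{21},G_{32}>0$. So $\nu=(\eta,1,\eta^2)$, with $\eta>0$ small, makes all $g(q_i)$ positive.

In class 27, with indices modulo 3,
$$g(q_i)=\nu_{i+1}G_{i,i+1}-\nu_{i-1}|G_{i,i-1}|.$$
Consider the three quotients $\nu_{i+1}G_{i,i+1}/(\nu_{i-1}|G_{i,i-1}|)$. Their product does not depend on $\nu$, and we can choose $\nu$ to make them equal. Then every $g(q_i)$ has the sign of $\varrho$. ∎

## 5. Application: a nonconvergent model in class 33

This section is not used in the proofs above.

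**Theorem 5.1.** *There is a map (1.1) satisfying (1.2) that belongs to class 33 and has an open set of nonconvergent positive orbits.*

*Proof.* We construct a flow with a robust return property and then discretize it.

Take indices modulo 3. Put $c_1=c_2=0.1$, $c_3=1$ and $S=x_1+x_2+x_3$. Let $U_0$ be the matrix for which $s_i=S-c_ix_{i-1}$. For $N\ge0$ consider

$$\dot x_i=x_i\psi_i(s_i),\qquad \psi_1(s)=1-s-N\max(s-1.1,0)^2,\qquad \psi_2(s)=\psi_3(s)=1-s. \tag{5.1}$$

We work in the positively invariant box $[0,2]^3$, where all $s_i\le6$.

*Step 1. The flow for $N=0$.*

On the face $x_{i+1}=0$ we have $\frac d{dt}\ln(x_i/x_{i-1})=c_ix_{i-1}$, and every orbit with $x_i>0$ tends to $\mathbf e_i$. Within this face $\mathbf e_{i-1}$ is a hyperbolic saddle. Let $\Gamma_i$ be its unstable branch, which joins it to $\mathbf e_i$.

On the faces with $i=1,2$ we have $\dot S\le S(1-\frac{39}{40}S)$. So there the set $\{S\le1.05\}$ is positively invariant, and it contains $\Gamma_1$ and $\Gamma_2$. The curve $\Gamma_3$ is
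$$x_1=0,\qquad x_2=-x_3/\ln(1-x_3),$$
as differentiation confirms. At $x_3=\frac12$ it has $s_1=x_2+0.9x_3>1.17$.

Orbits that start close enough to $\mathbf e_{i-1}$ with $x_i>0$ follow $\Gamma_i$, as closely and as far as we prescribe. To see this, take a small ball about $\mathbf e_{i-1}$ in which $\dot x_i\ge c_ix_i/2$. Such orbits leave the ball, and inside it
$$\frac d{dt}\ln\frac{x_{i+1}}{x_{i-1}}=c_{i+1}x_i-c_{i-1}x_{i+1}\le\frac2{c_i}\dot x_i .$$
So $x_{i+1}$ grows by at most a bounded factor before the exit. As the initial point tends to $\mathbf e_{i-1}$, the exit time tends to infinity. The exit points therefore accumulate only at points of the face whose backward orbits stay in the ball. These lie on $\Gamma_i$, and continuous dependence proves the claim.

*Step 2. The effect of large $N$.*

For every $N$ we have $\dot x_1\le x_1$, and $N$ does not occur in the equations for $x_2$ and $x_3$. Hence orbits starting near the face $x_1=0$ follow that face over bounded times, uniformly in $N$.

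Choose $a\in\Gamma_3$ such that $s_1<1.1$ on the arc from $\mathbf e_2$ to $a$. There are a compact neighborhood $Z$ of $a$ and times $t_1<t_2$ such that, for all $N$, every orbit from $Z$ satisfies $s_1>1.15$ and $x_3\ge\frac14$ on $[t_1,t_2]$.

On this interval $\dot x_1\le-Nx_1/400$. So $x_1(t_2)\to0$ as $N\to\infty$, uniformly on $Z$. Afterwards these orbits follow the face towards $\mathbf e_3$. Thus, given any neighborhood of $\mathbf e_3$, all orbits from $Z$ enter it once $N$ is large enough.

*Step 3. The return property.*

Using Step 1, choose small open neighborhoods $O_2,O_1,O_3$ of $\mathbf e_2,\mathbf e_1,\mathbf e_3$, in this order and inside $\{S<1.05\}$, such that for $N=0$:

- orbits from $\overline O_2$ with $x_3>0$ reach $Z$;
- orbits from $\overline O_1$ with $x_2>0$ reach $O_2$;
- orbits from $\overline O_3$ with $x_1>0$ reach $O_1$;
- all these passages take place in $\{s_1<1.1\}$.

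The passages are then the same for every $N$. The remaining points of $\overline O_i$ have $x_{i+1}=0$. They tend to $\mathbf e_i$ along orbits that do not depend on $N$.

By Step 2, fix $N$ so that all orbits from $Z$ enter $O_3$. Put $O=O_1\cup O_2\cup O_3$. Then every point of $\overline O$ lies in $O$ at some positive time.

*Step 4. Discretization.*

Alter the $\psi_i$ on $s\ge7$ so that they remain $C^1$ with $\psi_i'<0$, and $s\psi_i'(s)$ is bounded. Let $\mathbf 1=(1,1,1)^{\mathsf T}$, and put
$$f_i(z,r)=e^{h\psi_i(z/r)},\qquad r_i=1,\qquad U=U_0+h(I+\mathbf 1\mathbf 1^{\mathsf T}).$$
For small $h>0$, condition (1.2) holds and $U$ is positive. Also $\gamma_{i-1,i}=c_i+h$ and $\gamma_{i,i-1}=h$, so $D\to(c_3c_1,c_1c_2,c_2c_3)\gg0$ as $h\to0$. Hence $T$ is in class 33. Its positive fixed point $p$ tends to a positive vector, which lies outside $\overline O$ if the $O_i$ were chosen small.

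On compact sets, $T$ agrees up to $O(h^2)$ with the Euler step for (5.1). So $T^{\lfloor t/h\rfloor}$ converges to the flow, uniformly on $\overline O$ and for bounded $t$. By compactness, for small $h$ every point of $\overline O$ has a later iterate in $O$.

A positive orbit starting in $O$ therefore returns to $O$ infinitely often, and cannot tend to $p$. By Theorem 4.8 it cannot tend to a boundary point either. ∎

## 6. Discussion

The classification, the convergence theorem for classes 1–25 and the permanence theorem of [4] all follow from Lemmas 4.1 and 4.3 and standard facts. They are proved on the whole orthant, so they hold in particular on the carrying simplex. We have not revisited the bifurcation examples for particular models in [4], or the geometry of the invariant curves studied in [12].

Global stability in class 33 is deduced in [4] from a criterion quoted from [1], whose hypotheses are verified there for the whole class. By Theorem 5.1, that criterion cannot hold in the quoted form. Our example uses a specially designed growth function, so it does not decide the question for particular families such as the Leslie–Gower maps. For Lotka–Volterra flows, class 33 has no periodic orbits [16].

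## Appendix A. Stable equivalence classes

**Table 1.** The class numbers are those of [4], up to relabeling the species. Brackets give the signs of $(E_1,E_2,E_3)$, with a dot where $v_k$ does not exist. In the notation of [4], $\mu_{ki}\beta_{ij}+\mu_{kj}\beta_{ji}=s_k(v_k)$. This number is less than $1$ exactly when $\sigma_kE_k>0$.

| Row | $\gamma_{23},\gamma_{32}$ | $\gamma_{31},\gamma_{13}$ | $\gamma_{12},\gamma_{21}$ | $\tau$ | Classes | Boundary sink |
|---|---|---|---|---|---|---|
| 1 | + − | + − | − + | + + − | **1** | $q_1$ |
| 2 | + − | + − | + − | − − − | **27** | none |
| 3 | + − | − + | + + | + + + | **7** [· · +], **23** [· · −] | $q_3$ |
| 4 | − + | − + | + + | + − − | **29** [· · +], **5** [· · −] | $v_3$ in class 5 |
| 5 | − + | + − | + + | − − + | **6** [· · −] | $v_3$ |
| 6 | − + | + − | − − | + + + | **13** [· · +], **19** [· · −] | $q_1$ |
| 7 | + − | + − | − − | + − − | **28** [· · +], **2** [· · −] | $q_1$ |
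| 8 | + − | − + | − − | − − + | **3** [· · −] | $q_3$ |
| 9 | + + | − + | + + | + + − | **31** [+ · +], **10** [+ · −], **9** [− · +], **24** [− · −] | any $v_k$ with $E_k<0$ |
| 10 | − − | − + | + + | + − + | **26** [+ · +], **14** [+ · −], **8** [− · +], **22** [− · −] | $q_3$ |
| 11 | − − | − + | − − | − + + | **30** [+ · +], **15** [+ · −], **16** [− · +], **20** [− · −] | $q_3$ |
| 12 | + + | − + | − − | − − − | **4** [− · −] | $v_1$ |
| 13 | + + | + + | + + | + + + | **33** [+ + +], **12** [+ + −] | $v_3$ in class 12 |
| 14 | − − | − − | − − | + + + | **32** [+ + +], **18** [+ + −] | $q_3$ |
| 15 | + + | + + | − − | − − + | **11** [+ − −], **25** [− − −] | $v_2$ |
| 16 | − − | − − | + + | − − + | **17** [+ − −], **21** [− − −] | $q_3$ |
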